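\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\OA}{{\overline A}}
\newcommand{\OB}{{\overline B}}
\newcommand{\OC}{{\overline C}}
\newcommand{\OD}{{\overline D}}
\renewcommand{\OE}{{\overline E}}
\newcommand{\OG}{{\overline G}}
\newcommand{\OH}{{\overline H}}
\newcommand{\OL}{{\overline L}}
\newcommand{\OM}{{\overline M}}
\newcommand{\ON}{{\overline N}}
\newcommand{\OQ}{{\overline Q}}
\newcommand{\OT}{{\overline T}}
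\newcommand{\OO}{{\overline{\mathcal O}(1)}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Quasi-everywhere equidistribution of small points\\ over finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The theorem of Szpiro--Ullmo--Zhang \cite{SUZ}, with its extensions by Chambert-Loir \cite{CL}, Yuan \cite{Yua08} and Yuan--Zhang \cite{YZ}, gives the limit of the Galois orbits of small points at each place of a number field. Yuan--Zhang conjectured the same statement at each valuation of a finitely generated field. Guo--Shang--Yang--Yuan \cite{GSYY} proved it at the fully transcendental valuations, all of which are non-archimedean. They also disproved it at every archimedean valuation of $\QQ(t)$, by extracting roots of integer polynomials that are very small at the valuation.

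We prove that, over a finitely generated extension of $\QQ$, this is the only way in which equidistribution can fail. To each generic small sequence on any variety we attach one sequence of such roots, which controls the equidistribution at all valuations at once. This contains the arithmetic case of the theorem of \cite{GSYY}. It also shows that a subsequence is equidistributed at all complex embeddings outside a pluripolar set, and it determines the sets on which every subsequence can fail.

\subsection{The equidistribution conjecture}\label{sec setting}

The following notation is kept throughout. Let $F$ be a finitely generated field over $\QQ$ of transcendence degree $e\geq1$, and put $d=e+1$. Let $X$ be a geometrically integral quasi-projective variety over $F$ of dimension $n\geq1$. Let $\OL$ be a nef adelic line bundle on $X/\ZZ$ in the sense of \cite{YZ}, whose geometric part $\wt L$ on $X/F$ has degree $V=\wt L^n>0$.

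An integrable adelic line bundle $\OB$ on $F/\ZZ$, called a polarization, defines the Moriwaki heights
$$
h_\OL^\OB(x)=\frac{\OL|_x\cdot\OB^{d-1}}{[F(x):F]}\quad (x\in X(\ol F)),\qquad
h_\OL^\OB(X)=\frac{\OL^{n+1}\cdot\OB^{d-1}}{(n+1)V}.
$$
A sequence $\{x_m\}_m$ in $X(\ol F)$ is \emph{generic} if all its subsequences are Zariski dense. It is \emph{numerically small} if $h_\OL^\OB(x_m)\to h_\OL^\OB(X)$ for all $\OB$.

Let $\CM(F)$ be the set of non-trivial absolute values of $F$, which we call valuations. For $v\in\CM(F)$, let $X_v^\an$ be the Berkovich space of $X$ over the completion $F_v$. Put $\mu_{\OL,v}=c_1(\OL)_v^n/V$. Let $\mu_{x,v}$ be the average of the Dirac measures at the images of $x$ under the $F$-embeddings $F(x)\to\ol{F_v}$. The sequence is \emph{equidistributed at $v$} if $\mu_{x_m,v}\to\mu_{\OL,v}$ against compactly supported continuous functions.

In its original form, \cite[Conj. 5.4.1]{YZ} predicts that a generic numerically small sequence is equidistributed at every $v$. Versions in which the measures are first integrated over $v$ are due to Moriwaki \cite[Thm. 6.1]{Mor}, Yuan--Zhang \cite[Thm. 5.4.6]{YZ} and Chen--Moriwaki \cite{CM}. The main theorem of \cite{GSYY} proves the prediction when $v$ is \emph{fully transcendental}. This means that $v$ is non-archimedean and that, with $w=v|_\QQ$, the field $F_v$ does not lie in the completed algebraic closure of $\QQ_w(S)$ for any $S\subset F_v$ with fewer than $e$ elements.

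The conjecture and the theorem of \cite{GSYY} also have a geometric case, in which $\ZZ$ is replaced by a constant field; see \cite{Gub,BC} for divisorial valuations. We prove nothing in that case, because Lemma \ref{tuples} needs the Northcott property and separability.

\subsection{Equidistribution at arbitrary valuations}

Fix a transcendence basis $t=(t_1,\dots,t_e)$ of $F/\QQ$. For a nonzero $P\in\ZZ[t]$, put
$$\size(P)=\deg P+\log\|P\|_1,$$
where $\|P\|_1$ is the sum of the absolute values of the coefficients. A \emph{small radical sequence} is a sequence
$$
y_m=P_m(t)^{1/q_m},\qquad P_m\in\ZZ[t]\setminus\{0\},\quad q_m\in\ZZ_{>0},\quad \size(P_m)/q_m\lra0.
$$
We write $|y_m|_v=|P_m(t)|_v^{1/q_m}$. Our main theorem has no hypothesis on the valuation.

\begin{thm}[equidistribution at arbitrary valuations]\label{main}
Let $\{x_m\}_m$ be a generic and numerically small sequence in $X(\ol F)$. Then there is a small radical sequence $\{y_m\}_m$ with the following property. For every $v\in\CM(F)$ and every infinite set $I$ of indices such that
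$$\inf_{m\in I}|y_m|_v>0,$$
the sequence $\{x_m\}_{m\in I}$ is equidistributed at $v$.
\end{thm}

We view an embedding $\sigma$ of $F$ into $\CC$ or $\ol\QQ_p$ as a valuation. A subset of $\CC^e$ is \emph{pluripolar} if it lies in $\{u=-\infty\}$ for a plurisubharmonic function $u\not\equiv-\infty$. Such a set has measure zero in $\CC^e$, and meets $\RR^e$ in a set of measure zero. For $e=1$ it has Hausdorff dimension zero.

\begin{thm}[quasi-everywhere equidistribution]\label{qe}
Let $\{x_m\}_m$ be generic and numerically small.
\begin{enumerate}[(1)]
\item The whole sequence is equidistributed at every fully transcendental valuation.
\item There are a subsequence, a pluripolar set $E_\infty\subset\CC^e$, and for each prime $p$ a set $E_p\subset\QQ_p^e$ of Haar measure zero, such that the subsequence is equidistributed at every $\sigma:F\to\CC$ with $\sigma(t)\notin E_\infty$, and at every $\sigma:F\to\ol\QQ_p$ with $\sigma(t)\in\QQ_p^e\setminus E_p$.
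\end{enumerate}
\end{thm}

Part (1) is the arithmetic case of the main theorem of \cite{GSYY}, which our proof does not use. In (2) one has to pass to a subsequence, since the counterexample of \cite{GSYY} fails at all of these embeddings.

\subsection{Exceptional sets}

Say that a sequence \emph{fails totally} on $E\subset\CM(F)$ if, for each $v\in E$, none of its subsequences is equidistributed at $v$. The next theorem shows that radicals and pluripolar sets describe this failure exactly.

\begin{thm}[exceptional sets]\label{exceptional}
For a non-empty set $E\subset\CM(F)$, the following are equivalent.
\begin{enumerate}[(a)]
\item For some $(X,\OL)$, some generic numerically small sequence fails totally on $E$.
\item This happens for $X=\PP^1_F$ and the extension $\OL$ of $\CO(1)$ invariant under the square map.
\item There is a small radical sequence with $|y_m|_v\to0$ for every $v\in E$.
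\end{enumerate}
If $E$ is given by a set of embeddings $\sigma:F\to\CC$, they are also equivalent to:
\begin{enumerate}
\item[(d)] The points $\sigma(t)$ lie in a countable union of compact pluripolar subsets of $\CC^e$.
\end{enumerate}
\end{thm}

\subsection{Convergence of vector-valued heights}

These results come from a theorem on the vector-valued heights $\fh_\OL(x)$ and $\fh_\OL(X)$ of \cite{YZ}, whose intersections with $\OB^{d-1}$ are the Moriwaki heights. Let $\OH$ be the nef and big divisor on $F/\ZZ$ with Green function
$$
g_\OH(v)=\log\max\{1,|t_1|_v,\dots,|t_e|_v\}+\log^+|2|_v.
$$
The \emph{order norm} $\|\OG\|$ of an adelic line bundle $\OG$ on $F/\ZZ$ is the infimum of the rational $\epsilon>0$ such that both $\epsilon\OH\pm\OG$ are effective. For quasi-projective $X$, the height $\fh_\OL(X)$ and the Deligne pairing $\pair{\OA,\OL^n}$ are defined in the completion for this seminorm (cf. \S\ref{sec pairing}).

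\begin{thm}[convergence of heights]\label{heights}
For a generic sequence $\{x_m\}_m$, the following are equivalent.
\begin{enumerate}[(a)]
\item It is numerically small.
\item $(\fh_\OL(x_m)-\fh_\OL(X))\cdot\OB^{d-1}\to0$ for the single polarization $\OB=\fh_\OL(X)+\OH$.
\item $\|\fh_\OL(x_m)-\fh_\OL(X)\|\to0$.
\end{enumerate}
If they hold, then for every integrable adelic line bundle $\OA$ on $X/\ZZ$, the heights $\fh_\OA(x_m)$ converge in the order norm to
$$
\fh'(\OA):=\frac{1}{V}\pair{\OA,\OL^n}-\frac{n\,\wt A\cdot\wt L^{n-1}}{V}\,\fh_\OL(X).
$$
\end{thm}

Thus smallness for one polarization suffices in Theorems \ref{main} and \ref{qe}. For projective varieties over number fields, the limit $\fh'(\OA)$ is familiar from Chambert-Loir--Thuillier \cite{CLT}.

\subsection{Idea of proof}

The proof in \cite{GSYY} approximates one valuation by divisorial ones. We argue globally, and bound the error at all valuations by a single divisor on $F$.

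\paragraph*{Step 1: Reduce to a discrepancy bound.}
The Green function of an effective divisor of small order norm is bounded by $-\frac1q\log|P|_v$ plus a small multiple of $g_\OH$, with $\size(P)/q$ small. So it suffices to bound the error for each test function by such a Green function.

\paragraph*{Step 2: Reduce to the convergence of heights.}
Theorem \ref{heights} concerns linear equivalence classes, which have no value at a valuation. We therefore apply it to a tuple of conjugates of $x_m$ in $X^r$, and to the absolute deviation of an empirical mean from its expectation. This gives an effective divisor, which is small by the law of large numbers.

\paragraph*{Step 3: Reduce to two inequalities.}
A sequence of nef classes converges in the order norm if it has the right lower bound in the pseudo-effective order and the right upper bound for one intersection number. This is a case of the Diskant inequality of \cite{BFJ,Iko}.

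\paragraph*{Step 4: Prove the lower bound.}
We form a Vandermonde determinant from a generic projection of $X$, and show that it is divisible by a high power of the Chow form. This gives a vector-valued fundamental inequality. It is in the spirit of the comparison of Hilbert weights with Chow weights in \cite{EF}.

\paragraph*{Step 5: Prove the upper bound.}
We use the variational principle of \cite{SUZ,Yua08}, which requires Moriwaki's condition $\OB^d=0$. We arrange this condition by a purely transcendental extension of $F$, an arithmetic version of the generic curve of \cite{Gub,BC}.

\subsection{Notation and terminology}

\begin{enumerate}[(1)]
\item Adelic divisors and line bundles are over $\ZZ$ and have rational coefficients. An isomorphism class of adelic line bundles is called a \emph{class}. It is \emph{effective} if a positive multiple has a nonzero effective section. Pull-backs from $F$ are omitted from the notation.
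\item A \emph{model} divisor or class is one given on a single projective model over $\ZZ$. We call it integrable if it is a difference of nef model ones.
\item The Green function of $\OD$ is $g_\OD$, and that of the divisor of $f$ is $-\log|f|$. A divisor on a normal projective model of $F$ is effective if and only if its Green function is non-negative on $\CM(F)$.
\item A model divisor on a projective variety $Z$ over $F$ is \emph{vertical} if its underlying divisor on $Z$ is zero.
\item $\OO$ denotes $\CO(1)$ on $\PP^\nu$ with the Weil metric, given by $\max_i|x_i|$. It is nef, and $\OO^{\nu+1}=0$ on $\PP^\nu_\ZZ$. For a morphism $\phi$ to $\PP^\nu$, we write $\phi_l$ for its composition with the $l$-th power map on the coordinates. Then $\phi_l^*\OO=l\phi^*\OO$.
\end{enumerate}

\section{Preliminaries on adelic line bundles}

\subsection{The order norm}

Let $K$ be a finitely generated field over $\QQ$ of transcendence degree $D-1$. A class on a variety is also viewed as a class on its function field. We use the following results of \cite[\S5.2]{YZ}, which extend those of \cite{Yua08,Yua09,Che}.
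\begin{enumerate}
\item[(V1)] (Siu inequality) If $\OA,\OB$ are nef, then $\vol(\OA)=\OA^D$ and $\vol(\OA-\OB)\geq\OA^D-D\,\OA^{D-1}\OB$.
\item[(V2)] (Fujita approximation) If $\OM$ is big, then $\vol(\OM)=\sup\OQ^D$, where $\OQ$ runs through the nef model classes on $K$ with $\OM-\OQ$ effective.
\item[(V3)] (log-concavity) Let $M_\QQ$ be the image of $\OM$ on $K/\QQ$. The function $\vol(M_\QQ)^{1/(D-1)}$ is concave on effective classes, and $\vol(M_\QQ)=M_\QQ^{D-1}$ for nef $\OM$.
\end{enumerate}
By (V1) and (V2), for $\OM$ big and $\OA$ nef,
\begin{equation}\label{eq drop}
\vol(\OM-\OA)\geq\vol(\OM)-D\sup_{\OQ}\OQ^{D-1}\OA,
\end{equation}
with $\OQ$ as in (V2).

Fix a nef and big class $\OH_K$ on $K$, with $\OH_F=\OH$, and use it to define the order norm on $K$. By (V1),
\begin{equation}\label{eq nef norm}
\|\OA\|\leq D\,\OA\cdot\OH_K^{D-1}/\OH_K^D\qquad\text{for nef }\OA.
\end{equation}
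For every class $\OG$ there is a nef model class $\OA$ with $\OA\pm\OG$ effective. Hence the order norm is a finite seminorm, and it is independent of $\OH_K$ up to equivalence. Convergence in the boundary topology of \cite{YZ} implies convergence in the order norm.

Let $\CV(K)$ be the separated completion, a real Banach space. Let $\CN(K)$ be the closure of the cone of nef model classes. It contains all nef classes. Write $\OA\preceq\OB$ if $\OB-\OA$ lies in the closure of the effective cone. Then $\|\OG\|\leq\epsilon$ if and only if $-\epsilon\OH_K\preceq\OG\preceq\epsilon\OH_K$. An effective class has non-negative intersection with nef classes. Therefore the intersection product extends continuously to $\CV(K)\times\CN(K)^{D-1}$, and is increasing in the first variable.

\subsection{A squeezing lemma}

The following lemma is a consequence of the arithmetic Diskant inequality \cite[Thm. 7.1]{Iko}. We include the short proof of the case we need.

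\begin{lem}\label{squeeze}
Let $\OB,\OB_m\in\CN(F)$ with $\OB\succeq\OH$. Assume that $\OB_m\succeq\OB-\epsilon_m\OH$ with $\epsilon_m\to0$, and that $\limsup_m\OB_m\cdot\OB^{d-1}\leq\OB^d$. Then $\|\OB_m-\OB\|\to0$.
\end{lem}

\begin{proof}
First let $\OA\succeq\OC$ be nef model classes, with $\OC$ big and $\OA\cdot\OC^{d-1}\leq(1+\delta)\OC^d$ for some $0<\delta<1$. If $0\leq s<1$ and $\OQ\preceq\OC-s\OA$ is nef, then $\OQ\preceq(1-s)\OC$, so
$$\OQ^{d-1}\OA\leq(1+\delta)(1-s)^{d-1}\OC^d.$$
Apply \eqref{eq drop} along finer and finer rational subdivisions of $[0,\tau]$. (At a class that is not big, the resulting estimate is trivial.) We get
$$
\vol(\OC-\tau\OA)\geq\OC^d\Big(1-(1+\delta)\int_0^\tau d(1-s)^{d-1}\,\mathrm ds\Big)=\OC^d\big((1+\delta)(1-\tau)^d-\delta\big).
$$
This is positive for $\tau<1-\delta^{1/d}$. Hence $(1-\delta^{1/d})\OA\preceq\OC$.

In the situation of the lemma, $\|\OB_m\|$ is bounded by \eqref{eq nef norm}. Let $\eta>0$ be small and rational. Choose nef model classes $\OC,\OC_m$ within $\eta$ of $\OB,\OB_m$. For large $m$, the above applies to $\OA=\OC_m+3\eta\OH$ with $\delta=O(\eta)$. It gives $\OB_m\preceq\OB+O(\eta^{1/d})\OH$.
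\end{proof}

\subsection{Approximation by Weil metrics}

Statements of the following kind are used in the theory of globally valued fields (cf. \cite{Sza,DHS}).

\begin{lem}\label{weil}
The classes $\frac1N\phi^*\OO$, with $N\geq1$ and $\phi:\CZ\to\PP^\nu_\ZZ$ a finite morphism from a projective model of $K$, are dense in $\CN(K)$. One may require $\CZ$ to dominate a given model.
\end{lem}

\begin{proof}
Start with a nef hermitian $\QQ$-line bundle $\OA$ on a generically smooth model $\CZ$. Add a small ample class, apply Richberg's regularization, and clear denominators. We may then assume that $\OA$ is a nef hermitian line bundle, that $A$ is ample, and that the metric is smooth with positive curvature.

Fix $\epsilon>0$. By Zhang \cite[Thm. 4.2, Cor. 4.8]{Zha95}, for large $N$ the lattice $H^0(\CZ,NA)$ has a basis of sections of supremum norm at most $\exp(\epsilon N)$. By Tian \cite{Tia}, an $L^2$-orthonormal basis $\{\sigma_j\}$ of $H^0(\CZ,NA)_\RR$ satisfies $\max_j\|\sigma_j\|=\exp(o(N))$ uniformly on $\CZ(\CC)$. Round each $\exp(2\epsilon N)\sigma_j$ to a lattice point. The error is at most $\exp(\epsilon N+o(N))$.

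The rounded sections, together with the lattice basis, define a closed immersion $\phi$ with $\phi^*\CO(1)=NA$. The maximum of their norms is $\exp(2\epsilon N+o(N))$ uniformly. Hence $\|\OA-\frac1N\phi^*\OO\|=O(\epsilon)$.
\end{proof}

\subsection{Deligne pairings and heights}\label{sec pairing}

Let $Z$ be a projective variety of dimension $q$ over $F$. After flattening, integrable model classes $\OA_0,\dots,\OA_q$ on $Z$ have a Deligne pairing $\pair{\OA_0,\dots,\OA_q}$, which is a model class on $F$. It is symmetric and multilinear, and a generically finite pull-back multiplies it by the degree. We need the following standard properties (cf. \cite[Ch. 4]{YZ}).
\begin{enumerate}
\item[(D1)] Assume that $\OA_1,\dots,\OA_q$ are nef. The pairing is nef if $\OA_0$ is nef, and it is $\succeq0$ if $\OA_0$ is effective.
\item[(D2)] $\pair{\OA_0,\dots,\OA_q}\cdot\OB^{d-1}=\OA_0\cdots\OA_q\cdot\OB^{d-1}$.
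\item[(D3)] If $\OA_0$ is the class of a vertical divisor $\OE$, then the pairing is the class of a model divisor with Green function
$v\mapsto\int_{Z_v^\an}g_\OE\,c_1(\OA_1)_v\cdots c_1(\OA_q)_v$.
\end{enumerate}

By (D1), (D2) and \eqref{eq nef norm}, the pairing extends to a map $\CN(F(X))^{n+1}\to\CN(F)$ which is Lipschitz on bounded sets. We extend it to differences by linearity. The degree $\wt A_1\cdots\wt A_n$ over $F$ is continuous in the same way. For nef $\OM$ with $\wt M^n>0$ and for integrable $\OA$, put
$$
\fh_\OM(X)=\frac{\pair{\OM^{n+1}}}{(n+1)\wt M^n},\qquad
\fh_\OA(x)=\frac{N_{F(x)/F}(\OA|_x)}{[F(x):F]}.
$$
The norm $N_{F(x)/F}$ is the pairing for $q=0$.

We say that $\{x_m\}_m$ has \emph{bounded height} if $h_\OL^\OH(x_m)$ is bounded. For a generic sequence of bounded height, there is a constant $C$ with
\begin{equation}\label{eq height bound}
\limsup_m\|\fh_\OG(x_m)\|\leq C\|\OG\|
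\end{equation}
for all integrable classes $\OG$ on $F(X)$. Indeed, $\OL+\OH$ is nef and big on $X$, so it can be used to define $\|\OG\|$. Its heights at $x_m$ have bounded norm by \eqref{eq nef norm}. Finally, an effective class has heights $\succeq0$ on a dense open subset.

We also need absolute values of divisors. Let $\OA,\OA'$ be nef model divisors on $Z$ with $\OE=\OA-\OA'$ vertical. Then $\max\{g_\OA,g_{\OA'}\}$ is the Green function of a nef model divisor $\max\{\OA,\OA'\}$ on $Z$. To see this, clear denominators and blow up a vertical center. The divisor then has the form $\OA+\OD=\OA'+\OD'$, with $\OD,\OD'$ effective and of disjoint supports. So it has non-negative degree on every curve, and its local weights are maxima of plurisubharmonic functions. Therefore
\begin{equation}\label{eq abs}
|\OE|:=2\max\{\OA,\OA'\}-(\OA+\OA')
\end{equation}
is an integrable vertical model divisor with Green function $|g_\OE|$.

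\subsection{Tuples of conjugates}

Fix an immersion $X\subset\PP^\nu_F$, and let $\ol X$ be the closure.

\begin{lem}\label{tuples}
Let $\{x_m\}_m$ be generic and of bounded height, and let $r\geq1$. There is a generic sequence $\{z_m\}_m$ in $X^r(\ol F)$ such that every coordinate of $z_m$ is a Galois conjugate of $x_m$.
\end{lem}

\begin{proof}
Let $O_m$ be the Galois orbit of $x_m$. Fix $N$, and let $I_m$ be the space of forms of degree $N$ vanishing on $O_m$. It is defined over $F$. Its Pl\"ucker coordinates are minors of a matrix of bounded size, whose rows are the values of the monomials at points of $O_m$. By \eqref{eq height bound} for $\OO$, the Pl\"ucker point has bounded Moriwaki height for the nef and big polarization $\OH$. By the Northcott property \cite[Thm. 4.3]{Mor}, only finitely many spaces $I_m$ occur.

By genericity, for large $m$ every form in $I_m$ vanishes on $X$. So evaluation on $O_m$ is injective on the degree $N$ part of the homogeneous coordinate ring of $\ol X_{\ol F}$. Taking tensor powers, a form of multidegree $(N,\dots,N)$ that vanishes on $O_m^r$ vanishes on $X^r$.

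As $N$ is arbitrary, a proper closed subset of $X^r$ contains $O_m^r$ for only finitely many $m$. There are countably many such subsets, so a diagonal argument finishes the proof.
\end{proof}

\section{Equidistribution at arbitrary valuations}

In this section we prove Theorems \ref{main} and \ref{heights}.

\subsection{Step 1: Reduce to a discrepancy bound}

We first choose test functions and approximations of $\OL$ that serve all valuations.

\begin{lem}\label{test}
There are integrable vertical model divisors $\OE_1,\OE_2,\dots$ on $\ol X$ whose Green functions are dense in $C(\ol X_v^\an)$ for every $v\in\CM(F)$.
\end{lem}

\begin{proof}
Let $\{s_j\}$ be a finite family of forms of degree $N$ over $F$ with no common zero on $\ol X$. Then $\log\max_j|s_j(x)|-N\log\max_i|x_i|$ is the Green function of an integrable vertical model divisor. These functions form a countable set which is stable under sums and maxima, so their $\QQ$-span is a countable vector lattice.

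On $\ol X_v^\an$ this lattice contains the constants $\log|a|_v$ for $a\in F^\times$. It also contains the functions $\log\max\{|s(x)|/\max_i|x_i|^N,|a|_v\}$ for all forms $s$ over $F$. These separate points, because $F$ is dense in $F_v$. Apply the lattice form of the Stone--Weierstrass theorem.
\end{proof}

By the definition of nefness, on some quasi-projective model of $X$ there is a strongly nef $\OM$ such that $\OL+\OM/i$ is strongly nef for all $i\geq1$. Choose a nef model class $\OL_i$ within $1/i$ of $\OL+\OM/i$ in the boundary topology, on a compactification of $X$ dominating $\ol X$. Then $\OL_i\to\OL$ in the order norm, and we may assume that $V_i=\wt L_i^n>0$. On each $X_v^\an$ the local weights of $\OL_i$ converge locally uniformly to those of $\OL$. By continuity of the Monge--Amp\`ere operator (cf. \cite{BT}, \cite{CLD}, \cite[\S3.6]{YZ}),
\begin{equation}\label{eq measures}
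\mu_{\OL_i,v}\lra\mu_{\OL,v}\quad\text{against }C_c(X_v^\an),\text{ for every }v\in\CM(F).
\end{equation}

\begin{thm}[discrepancy bound]\label{discrepancy}
Let $\{x_m\}_m$ be generic and numerically small. Let $\OE$ be an integrable vertical model divisor on $\ol X$, and let $\epsilon>0$. For every large $i$, and every $m$ large in terms of $i$, there is a model divisor $\OG$ on $F$ with $\|\OG\|<\epsilon$ and
$$
\Big|\int g_\OE\,\mu_{x_m,v}-\int g_\OE\,\mu_{\OL_i,v}\Big|\leq g_\OG(v)\qquad\text{for all }v\in\CM(F).
$$
\end{thm}

The next lemma turns the divisor into a polynomial.

\begin{lem}\label{polynomial}
There is a constant $C$, depending only on $(F,t)$, with the following property. Let $\OG$ be a model divisor on $F$ with $g_\OG\geq0$ and $\|\OG\|<\epsilon$, where $\epsilon\in\QQ$. Then there are a nonzero $P\in\ZZ[t]$ and an integer $q\geq1$ such that $\size(P)\leq C\epsilon q$ and
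$$g_\OG(v)\leq C\epsilon\,g_\OH(v)-\frac1q\log|P|_v\qquad\text{for all }v\in\CM(F).$$
\end{lem}

\begin{proof}
The class $\epsilon\OH-\OG$ is effective. So there are $f\in F^\times$ and $q\geq1$ with $q\epsilon\in\ZZ$ and
$$\log|f|_v\leq q\epsilon\,g_\OH(v)-q\,g_\OG(v)\qquad\text{for all }v.$$
Put $b=[F:\QQ(t)]$, $N=bq\epsilon$ and $P=N_{F/\QQ(t)}(f)$. The number $|P|_v$ is a product of $b$ factors $|f|_{v'}$, where $v'$ agrees with $v$ on $\QQ(t)$, and one of the factors is $|f|_v$. Since $g_\OH(v')=g_\OH(v)$ and $g_\OG\geq0$,
$$\log|P|_v\leq Ng_\OH(v)-q\,g_\OG(v)\leq Ng_\OH(v).$$
The valuations attached to the irreducible elements of $\ZZ[t]$ show that $P\in\ZZ[t]$. The degree valuation gives $\deg P\leq N$. The archimedean valuations give $|P|\leq2^N$ on a dense subset of the unit torus, so $\|P\|_1\leq(2e+2)^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} by Theorem \ref{discrepancy}]
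For $j\geq1$, apply Theorem \ref{discrepancy} to $\OE_1,\dots,\OE_j$ with $\epsilon=j^{-3}$ and a common index $i(j)\geq j$. Let $\OG$ be $j$ times the sum of the $j$ resulting divisors. It exists for all large $m$, and $\|\OG\|<1/j$.

Let $j=j(m)$ tend to infinity so slowly that $\OG$ exists for all but finitely many $m$. Lemma \ref{polynomial} gives a small radical sequence such that, for these $m$, all $a\leq j$ and all $v$,
$$
\Big|\int g_{\OE_a}\,\mu_{x_m,v}-\int g_{\OE_a}\,\mu_{\OL_{i(j)},v}\Big|
\leq\frac1j\Big(\frac Cj\,g_\OH(v)-\log|y_m|_v\Big).
$$
If $\inf_{m\in I}|y_m|_v>0$, then the left side tends to $0$ along $I$. Both measures are probability measures on $\ol X_v^\an$, so their difference tends weakly to $0$ by Lemma \ref{test}. Now apply \eqref{eq measures}.
\end{proof}

\subsection{Step 2: Reduce to the convergence of heights}

\begin{proof}[Proof of Theorem \ref{discrepancy} by Theorem \ref{heights}]
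Since $\OE$ is vertical, there is a model divisor $\OD$ on $F$ with $|g_\OE|\leq g_\OD(v)$ on $\ol X_v^\an$ for all $v$. Fix $r$ with $r^{-1/2}\|\OD\|<\epsilon/2$.

On $X^r$, put $\OM=\sum_jp_j^*\OL$ and $\OM_i=\sum_jp_j^*\OL_i$, where the $p_j$ are the projections. Expanding the intersection numbers gives
$$\wt M^{nr}=\frac{(nr)!}{(n!)^r}V^r>0,\qquad h_\OM^\OB(X^r)=r\,h_\OL^\OB(X).$$
The generic sequence $\{z_m\}_m$ of Lemma \ref{tuples} satisfies $h_\OM^\OB(z_m)=r\,h_\OL^\OB(x_m)$. So it is numerically small for $\OM$.

By (D3), $\pair{\OE,\OL_i^n}/V_i$ is the class of a divisor $\ol U_i$ with Green function $\int g_\OE\,\mu_{\OL_i,v}$. Consider the vertical divisor
$$\ol W_i=\frac1r\sum_{j=1}^rp_j^*\OE-\ol U_i$$
on $\ol X^r$. By (D3) with $q=0$, the height $\fh_{|\ol W_i|}(z_m)$ is the class of a model divisor $\OG_{i,m}$ with Green function
$$
\int|g_{\ol W_i}|\,\mu_{z_m,v}\ \geq\ \Big|\int g_{\ol W_i}\,\mu_{z_m,v}\Big|
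=\Big|\int g_\OE\,\mu_{x_m,v}-\int g_\OE\,\mu_{\OL_i,v}\Big|.
$$
The equality holds because every marginal of $\mu_{z_m,v}$ is $\mu_{x_m,v}$. It remains to bound $\|\OG_{i,m}\|$. As $|\ol W_i|$ is vertical, Theorem \ref{heights} on $X^r$ gives
\begin{equation}\label{eq limit}
\lim_m\OG_{i,m}=\pair{|\ol W_i|,\OM^{nr}}/\wt M^{nr}\qquad\text{in }\CV(F).
\end{equation}

First replace $\OM$ by $\OM_i$ on the right. The image of $\mu_{\OM_i,v}$ in $(\ol X_v^\an)^r$ is the product of $r$ copies of $\mu_{\OL_i,v}$ (cf. \cite[\S2.8]{CL}). So $g_{\ol W_i}$ is the mean of $r$ independent centered random variables, each of variance at most $g_\OD(v)^2$. Hence
$$0\leq\int|g_{\ol W_i}|\,\mu_{\OM_i,v}\leq r^{-1/2}g_\OD(v).$$
By (D3), the class $\pair{|\ol W_i|,\OM_i^{nr}}/\wt M_i^{nr}$ has norm at most $r^{-1/2}\|\OD\|<\epsilon/2$.

Next we estimate the effect of the replacement. By (D1), $\ol W_i$ is a difference of two nef model divisors whose norms are bounded in $i$. By \eqref{eq abs} and $0\leq|\ol W_i|\leq2\OD$, the same holds for $|\ol W_i|$. The pairing is Lipschitz on bounded sets of nef classes, and $\OM_i\to\OM$. So the replacement changes \eqref{eq limit} by a class whose norm tends to $0$ as $i\to\infty$. Thus $\lim_m\|\OG_{i,m}\|<\epsilon$ for large $i$.
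\end{proof}

\subsection{Step 3: Reduce to two inequalities}

\begin{thm}[lower bound]\label{lower}
Let $\{x_m\}_m$ be generic and of bounded height. Let $\OM$ be nef on $X$ with $\wt M^n>0$. For every $\epsilon>0$ and all large $m$,
$$\fh_\OM(x_m)\succeq\fh_\OM(X)-\epsilon\OH.$$
\end{thm}

\begin{thm}[upper bound]\label{upper}
Let $\{x_m\}_m$ be generic and numerically small. For $\OA$ nef on $X$ and $\OB\in\CN(F)$,
$$\limsup_m\fh_\OA(x_m)\cdot\OB^{d-1}\leq\fh'(\OA)\cdot\OB^{d-1}.$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{heights} by Theorems \ref{lower} and \ref{upper}]
Each of (a), (b), (c) implies that the sequence has bounded height, so $\|\fh_\OL(x_m)\|$ is bounded. Hence (c)$\Rightarrow$(a)$\Rightarrow$(b) by continuity of the intersection product. For (b)$\Rightarrow$(c), apply Lemma \ref{squeeze} to $\OB_m=\fh_\OL(x_m)+\OH$, using Theorem \ref{lower} for $\OL$.

For the last assertion we may assume that $\OA$ is nef. For small rational $\tau>0$, multilinearity gives
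$$\fh_{\OL+\tau\OA}(X)=\fh_\OL(X)+\tau\fh'(\OA)+O(\tau^2)$$
in the order norm. Apply Theorem \ref{lower} to $\OL+\tau\OA$, use (c), and divide by $\tau$. We get $\fh_\OA(x_m)\succeq\fh'(\OA)-O(\tau)\OH$ for large $m$. Put $a=n\wt A\cdot\wt L^{n-1}/V\geq0$ and
$$\OB_m=\fh_\OA(x_m)+a\,\fh_\OL(X)+\OH,\qquad\OB=\frac1V\pair{\OA,\OL^n}+\OH.$$
These lie in $\CN(F)$, and $\OB_m-\OB=\fh_\OA(x_m)-\fh'(\OA)$. As $\tau$ is arbitrary, the first hypothesis of Lemma \ref{squeeze} holds. The second is Theorem \ref{upper}.
\end{proof}

\subsection{Step 4: Prove the lower bound}

In the next proposition $\fh$ stands for $\fh_\OO$. It is essential that the constant does not depend on $Z$.

\begin{prop}\label{chow}
For each $\nu$ there is a constant $C(\nu)$ with the following property. Let $Z\subset\PP^\nu_F$ be a geometrically integral closed subvariety of dimension $n\geq1$. Then there are $r\geq1$ and a dense open $W\subset Z^r$ such that
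$$\frac1r\sum_{j=1}^r\fh(x^{(j)})\succeq\fh(Z)-C(\nu)\OH\qquad\text{for all }(x^{(1)},\dots,x^{(r)})\in W(\ol F).$$
\end{prop}

\begin{proof}
Below, $C$ denotes constants depending only on $\nu$. For a polynomial or a vector, $|\cdot|_v$ denotes the maximum of the absolute values of the coefficients.

\medskip\noindent\emph{The Chow form.}
Let $\delta=\deg Z$, and let $R(u_0,\dots,u_n)$ be the Chow form of $Z$, whose arguments are linear forms on $\PP^\nu$. It is irreducible over $\ol F$, and it is a form of degree $\delta$ in $u_0\wedge\dots\wedge u_n$. Let $\OD_R$ be the model divisor on $F$ with Green function $\log|R|_v$.

On a flat model, $\pair{\CO(1)^{n+1}}$ is the pull-back of $\CO(1)$ by the Chow point. For the Fubini--Study metric, its metric is given by the mean of $\log|R|$ over a product of unit spheres, up to a multiple of $\delta$ depending only on $(\nu,n)$; see \cite[\S1]{Zha96} and \cite[\S4.3]{BGS}. Passing to the Weil metric and to the maximum of the coefficients changes the logarithms of the metrics by at most $C\delta$. Thus
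\begin{equation}\label{eq chow}
\|\OD_R-(n+1)\delta\,\fh(Z)\|\leq C\delta.
\end{equation}

\medskip\noindent\emph{A generic projection.}
Let $u=(u_0,\dots,u_{n+1})$ be linear forms with indeterminate coefficients. Over $\ol F(u)$ they map $Z$ birationally onto a hypersurface of degree $\delta$ in $\PP^{n+1}$. In coordinates $z_0,\dots,z_{n+1}$, its equation is
$$Q(z)=R\Big(\sum_{i=0}^{n+1}(-1)^iz_i\,u_0\wedge\dots\wedge\widehat{u_i}\wedge\dots\wedge u_{n+1}\Big).$$
Indeed, $Q$ has degree $\delta$, and
$$z_0^{n\delta}Q=R(z_0u_1-z_1u_0,\dots,z_0u_{n+1}-z_{n+1}u_0)$$
vanishes at $z=u(x)$ for $x\in Z$. The coefficients of $z_{n+1}^\delta$ and $z_0^\delta$ in $Q$ are $\pm R(u_0,\dots,u_n)$ and $R(u_1,\dots,u_{n+1})$. They are coprime in $\ol F[u]$.

\medskip\noindent\emph{A divisibility.}
Let $S_N$ be the space of forms of degree $N\geq\delta$ in $z$. Put $k=\dim S_{N-\delta}$ and $r=\dim S_N-k$. Then
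\begin{equation}\label{eq ratio}
\frac{k}{Nr}\lra\frac1{(n+1)\delta}\qquad(N\to\infty).
\end{equation}
We take $N$ so large that $k\delta\leq Nr$. Choose points $x^{(1)},\dots,x^{(r)}$ of $Z$, with homogeneous coordinates in a finite extension $F'$ of $F$. For a set $J$ of $r$ monomials in $S_N$, put
$$\Delta_J=\det\big(\omega(u(x^{(j)}))\big)_{\omega\in J,\ 1\leq j\leq r}\ \in F'[u].$$
Evaluation at the points $u(x^{(j)})$ factors through the $r$-dimensional space $S_N/QS_{N-\delta}$. So there is $c\in F'(u)$, independent of $J$, with
$$\Delta_J=\pm\,c\cdot\det\big(Q:S_{N-\delta}\to S_N/\mathrm{span}(J)\big),$$
where the determinant is taken in the monomial bases.

Let $J$ (resp. $J'$) consist of the monomials of degree less than $\delta$ in $z_{n+1}$ (resp. $z_0$). In both cases the last matrix is triangular, and
$$\Delta_J=\pm\,c\,R(u_0,\dots,u_n)^k,\qquad\Delta_{J'}=\pm\,c\,R(u_1,\dots,u_{n+1})^k.$$
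By coprimality, $c$ is a polynomial. The monomials of $J$ are linearly independent modulo $Q$. So $\Delta_J\neq0$ for all tuples in a dense open $W\subset Z^r$. Take a tuple in $W$, and let $c_0\in F'$ be a nonzero coefficient of $c$.

\medskip\noindent\emph{The estimate.}
We claim that for every $w\in\CM(F')$,
\begin{equation}\label{eq local}
\log|c_0|_w+k\log|R|_w\leq N\sum_{j=1}^r\log|x^{(j)}|_w+CNr\log^+|2|_w.
\end{equation}
For non-archimedean $w$ this is Gauss's lemma. For archimedean $w$, which we may take to be given by a complex embedding, we use the multiplicativity of the Mahler measure. On the unit torus,
$$|\Delta_J|\leq r!\,(\nu+1)^{Nr}\prod_j|x^{(j)}|_w^N,\qquad\text{and}\quad r\leq(\nu+2)^N.$$
A coefficient of a polynomial is at most its Mahler measure times $2^s$, where $s$ is the sum of its partial degrees. Here $s\leq CNr$ for $c$, and $s\leq C\delta$ for $R$. Since $k\delta\leq Nr$, this proves \eqref{eq local}.

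Inequality \eqref{eq local} says that a certain model divisor on $F'$ is effective. Taking its norm to $F$ gives
$$\frac1r\sum_j\fh(x^{(j)})\succeq\frac{k}{Nr}\OD_R-C\OH.$$
For large $N$, the proposition follows from \eqref{eq chow} and \eqref{eq ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{weil}, inequality \eqref{eq height bound} and the continuity of $\fh_\OM(X)$, we may assume that $\OM=\phi^*\OO$. Here $\phi:X'\to\PP^\nu_F$ is finite, and $X'$ is projective and birational to $X$. Put $Z=\phi_l(X')$. Then
$$\fh(Z)=l\,\fh_\OM(X),\qquad\fh(\phi_l(x))=l\,\fh_\OM(x).$$
Let $(r,W)$ be given by Proposition \ref{chow}. By Lemma \ref{tuples}, for large $m$ some $r$-tuple of conjugates of $x_m$ is mapped into $W$. Conjugate points have the same height, so
$$\fh_\OM(x_m)\succeq\fh_\OM(X)-\frac{C(\nu)}l\OH.$$
Take $l>C(\nu)/\epsilon$.
\end{proof}

\subsection{Step 5: Prove the upper bound}

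It remains to prove Theorem \ref{upper}. Let $\ON$ be the class of degree $1$ on $\mathrm{Spec}\,\ZZ$. Intersecting with $\ON$ gives the geometric intersection number over $\QQ$.

\subsubsection{Special case: the Moriwaki condition}

Assume that $\OB$ is a nef model class with $\OB^d=0$ and $\kappa=\ON\cdot\OB^{d-1}>0$. We will use smallness for this polarization only. Put
$$D=n+d,\qquad h=h_\OL^\OB(X),\qquad\beta=\OA\cdot\OL^n\cdot\OB^{d-1}/V,\qquad a=n\wt A\cdot\wt L^{n-1}/V.$$
We have to show that $\limsup_m h_\OA^\OB(x_m)\leq\beta-ah$. Adding $\ON$ to $\OL$ changes neither the smallness nor $\beta-ah$, so we may assume that $h>0$.

Fix a rational $\tau>0$ with $\tau\beta<h$. For a large integer $\lambda$, put $\OC=\OL+\lambda\OB$ and $\OM=\OC-\tau\OA$. Intersection numbers on $X$ containing $\OB^d$ vanish. Write $\Lambda=\binom{D-1}{d-1}V\lambda^{d-1}$. By (V1),
$$\vol(\OM)\geq D\Lambda(h-\tau\beta)-O(\lambda^{d-2}).$$
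In particular $\OM$ is big. Over $\QQ$ we have
$$\vol(C_\QQ)=\kappa\Lambda+O(\lambda^{d-2}),\qquad\vol(C_\QQ+\tau A_\QQ)\geq\kappa\Lambda(1+a\tau).$$
By (V3), $\vol(M_\QQ)\,\vol(C_\QQ+\tau A_\QQ)\leq\vol(C_\QQ)^2$. If $\OQ$ is nef and $\OM-\OQ$ is effective, it follows that
$$\OQ^{D-1}\ON=\vol(Q_\QQ)\leq\vol(M_\QQ)\leq\frac{\kappa\Lambda}{1+a\tau}+O(\lambda^{d-2}).$$
Now \eqref{eq drop} shows that $\OM-c\ON$ is big for large $\lambda$, whenever $c$ is rational and
$$0<c\kappa<(h-\tau\beta)(1+a\tau).$$
By genericity and $\OB^d=0$, we get $h_\OL^\OB(x_m)-\tau h_\OA^\OB(x_m)\geq c\kappa$ for large $m$. Therefore
$$\tau\limsup_mh_\OA^\OB(x_m)\leq h-(h-\tau\beta)(1+a\tau)=\tau(\beta-ah)+a\beta\tau^2.$$
Divide by $\tau$ and let $\tau\to0$.

\subsubsection{General case}

Let $\mathcal I\subset\PP^\nu_\ZZ\times\check\PP^\nu_\ZZ$ be the universal hyperplane, and let $\OT$ be the pull-back of $\OO$ from the second factor. The projection $\mathcal I\to\PP^\nu_\ZZ$ is a $\PP^{\nu-1}$-bundle. The Deligne pairing $\ol S=\pair{\OT^\nu}$ along it is a nef hermitian line bundle with a continuous metric. Its underlying bundle is $\CO(1)$, since $\mathcal I$ has bidegree $(1,1)$.

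For $\phi$ as in Lemma \ref{weil}, it follows that $\frac1l\phi_l^*\ol S\to\phi^*\OO$. As $\|\fh_\OA(x_m)\|$ is bounded, it suffices to treat $\OB=\phi^*\ol S$, where $\phi:\CB\to\PP^\nu_\ZZ$ is a finite morphism from a projective model of $F$.

Let $\CB'$ be the fiber product over $\CB$ of $e$ copies of $\CB\times_{\PP^\nu}\mathcal I$. Its function field $F'$ is purely transcendental over $F$, and its dimension is $d'=e\nu+1$. Let $\OT_1,\dots,\OT_e$ be the pull-backs of $\OT$, and put $\OB'=\OT_1+\dots+\OT_e$.

Since $\OO^{\nu+1}=0$ on $\check\PP^\nu_\ZZ$, every intersection number containing $\OT_i^{\nu+1}$ vanishes. Hence $(\OB')^{d'}=0$. Moreover, in intersection numbers $(\OB')^{d'-1}$ may be replaced by $\gamma\,\OT_1^\nu\cdots\OT_e^\nu$, with $\gamma=(e\nu)!/(\nu!)^e$. Let $Z$ be a variety of dimension $q$ over $F$, with integrable classes $\OA_0,\dots,\OA_q$. Then
$$
\big(\OA_0\cdots\OA_q\cdot(\OB')^{d'-1}\big)_{Z_{F'}}=\gamma\,\big(\OA_0\cdots\OA_q\cdot\OB^{d-1}\big)_Z.
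$$
For model classes this is the projection formula for the Deligne pairing, applied to each of the $e$ projective bundles. The general case follows by taking limits.

Taking $Z=\mathrm{Spec}\,F$ gives $\ON\cdot(\OB')^{d'-1}=\gamma B_\QQ^{d-1}>0$. Taking for $Z$ the variety $X$ and its closed points, we see that passing from $(F,\OB)$ to $(F',\OB')$ multiplies $h$, $\beta$ and the heights of all points by $\gamma$. The sequence stays generic in $X_{F'}$, because Zariski density is preserved by field extension. So the special case over $F'$ proves Theorem \ref{upper}. This completes the proofs of Theorems \ref{heights} and \ref{main}.

\section{Exceptional sets}

In this section we deduce Theorems \ref{qe} and \ref{exceptional} from Theorem \ref{main}.

\subsection{Lower bounds for radicals}

\begin{lem}\label{radicals}
Let $\{y_m\}_m$ be a small radical sequence.
\begin{enumerate}[(1)]
\item If $v$ is fully transcendental, then $\liminf_m|y_m|_v\geq1$.
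\item Assume that $\sum_m\size(P_m)/q_m<\infty$. Then $|P_m(z)|^{1/q_m}\to1$ for $z\in\CC^e$ outside a pluripolar set, and for almost every $z\in\QQ_p^e$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $K_i$ be the closure of $\QQ(t_1,\dots,t_i)$ in $F_v$. The element $t_i$ has positive distance from the algebraic closure of $K_{i-1}$. Otherwise $S=\{t_j:j\neq i\}$ would contradict full transcendence. Let $0<\rho\leq1$ be a lower bound for these distances.

Factor $P\in\ZZ[t]$ as a polynomial in $t_e$, factor its leading coefficient as a polynomial in $t_{e-1}$, and so on. This gives $|P|_v\geq|a|_v\,\rho^{e\deg P}$ for a nonzero coefficient $a$ of $P$. Hence $\log|P|_v\geq-C\,\size(P)$, which proves (1).

For (2), put $u=\sum_mq_m^{-1}\log|P_m|$. On any ball, the terms are bounded above by a summable sequence of constants. So they tend to $0$ at each point where $u>-\infty$. On $\CC^e$, the function $u$ is plurisubharmonic or identically $-\infty$. Its mean over the unit torus is non-negative, because a nonzero integer polynomial has Mahler measure at least $1$. So $\{u=-\infty\}$ is pluripolar.

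On a ball of $\QQ_p$, the mean of $\log|z-\alpha|_p$ is bounded below uniformly in $\alpha\in\ol\QQ_p$. Factoring as in (1), the mean of $\log|P|_p$ over a ball of $\QQ_p^e$ is at least $-C\,\size(P)$. So $u$ is locally integrable on $\QQ_p^e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qe}]
Let $\{y_m\}_m$ be given by Theorem \ref{main}. Part (1) follows from Lemma \ref{radicals}(1). For (2), choose a subsequence with $\sum\size(P_m)/q_m<\infty$, and apply Lemma \ref{radicals}(2).
\end{proof}

\subsection{Construct the counterexamples}

In \cite[\S5]{GSYY}, the box principle gives integer polynomials that are small at one point. We need polynomials that are small on a whole pluripolar set.

\begin{lem}\label{minkowski}
There is an integer $C_e$, depending only on $e$, with the following property. For every non-empty compact pluripolar $K\subset\CC^e$ and every large integer $\Lambda$, there are $N\geq1$ and a nonzero $P\in\ZZ[t]$ with
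$$\size(P)\leq C_eN,\qquad\sup_K|P|\leq\exp\big(-(\Lambda-C_e)N\big).$$
\end{lem}

\begin{proof}
Let $M(Q)$ be the Mahler measure of $Q$, and let $\|Q\|_2$ be the Euclidean norm of its coefficients. There is $c=c(K)>0$ such that
$$\sup_K|Q|\leq\exp(c\deg Q)M(Q)\leq\exp(c\deg Q)\|Q\|_2.$$
As $K$ is pluripolar, its Chebyshev constant vanishes (cf. \cite{AT}). That is, the infimum of $(\sup_K|R|/M(R))^{1/\deg R}$ over non-constant complex polynomials $R$ is $0$. Multiplying $R$ by its conjugate polynomial shows that real polynomials suffice. Given $\Lambda\geq\max\{2e,c\}$, choose a real $R$ of degree $l\geq1$ with
$$M(R)=1,\qquad\sup_K|R|\leq\exp\big(-(\Lambda+c+4e)N\big),\qquad\text{where }N=\Lambda l.$$

Let $W$ be the Euclidean space of real polynomials of degree at most $N$. Its dimension is $r=\binom{N+e}e\leq(e+1)^N$. The multiples of $R$ form a subspace $W'$ of codimension $r'\leq er/\Lambda$. For $Q\in W'$, the multiplicativity of $M$ gives
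$$\sup_K|Q|\leq\exp\big(-(\Lambda+4e)N\big)\|Q\|_2.$$

Take orthonormal coordinates adapted to $W'\oplus W'^\perp$. Consider the closed box on which the coordinates along $W'$ are bounded by $\exp(4eN)$ and the others by $\exp(-(\Lambda+c)N)$. Its volume is at least $2^r$, since
$$4e(r-r')\geq2er\geq(\Lambda+c)r'.$$
By Minkowski's theorem it contains a nonzero $P\in\ZZ[t]$. This polynomial satisfies $\|P\|_1\leq r\exp(4eN)$ and $\sup_K|P|\leq2\sqrt r\exp(-\Lambda N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptional}]
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) follows from Theorem \ref{main}.

For (c)$\Rightarrow$(b), we follow \cite[\S5]{GSYY} and take $x_m=[1:y_m]$. Its height is the class of a divisor with Green function
$$0\leq\log^+|y_m|_v\leq\frac{2\,\size(P_m)}{q_m}\,g_\OH(v).$$
As $\fh_\OL(\PP^1)=0$, the sequence is numerically small. For $v\in E$, the positive numbers $|y_m|_v$ tend to $0$. So the sequence is generic, and $\mu_{x_m,v}$ converges to the Dirac measure at $[1:0]$. This is not $\mu_{\OL,v}$, which is supported where the coordinate has absolute value $1$.

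Now let $E$ be given by complex embeddings. If (c) holds, then the points $\sigma(t)$ lie in the union of the compact sets
$$K_j=\{z\in\CC^e:\ |z|\leq j,\ |P_m(z)|\leq2^{-q_m}\text{ for all }m\geq j\}.$$
Each $K_j$ is pluripolar, by Lemma \ref{radicals}(2) applied to a subsequence. This gives (d).

Conversely, assume (d). Finite unions of pluripolar sets are pluripolar, so the points $\sigma(t)$ lie in the union of non-empty compact pluripolar sets $K_1\subset K_2\subset\cdots$. Apply Lemma \ref{minkowski} to $K_m$ with $\Lambda\geq m^2+C_e$. Call the result $(N_m,P_m)$, and put $q_m=mN_m$. Then $\size(P_m)/q_m\leq C_e/m$, and $|P_m|^{1/q_m}\leq\exp(-m)$ on $K_m$. This gives (c).
\end{proof}

\end{document}
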